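\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Dom}{\mathrm{Dom}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\newenvironment{Proof}{\par\medskip\noindent{\em Proof.} }{\hfill$\square$\par\medbreak}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the combinatorial central limit theorem for independent random sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Wasserstein bound of Privault and Serafin in the combinatorial central limit theorem for weighted multilinear forms in independent random variables. Apart from Stein's lemma, the argument uses only Taylor's formula and the Cauchy-Schwarz inequality. It needs no multiple stochastic integrals, multiplication formula or Hoeffding decomposition. It also yields an explicit constant, together with the optimal powers of the fourth moment and of the maximal influence.
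\end{abstract}

\section{Introduction}

Combinatorial conditions for the asymptotic normality of a Rademacher chaos indexed by a sparse set were found by Blei and Janson \cite{blei}, by a martingale argument. Rates of convergence were then derived from Stein's method and discrete Malliavin calculus, see Theorem~6.4 of \cite{npr} for smooth test functions and Theorem~6.2 of \cite{krt} for the Kolmogorov distance. Privault and Serafin \cite{ps} passed from Rademacher sequences to general i.i.d. sequences, in the Wasserstein distance $d_W$.

\medskip\noindent
The present paper concerns this last result, Theorem~5.4 of \cite{ps}, which is the one theorem stated in the body of that paper and rests on its whole finite difference calculus. It deals with the normalized sum
$$
S^{(b)}(K)=\frac{1}{(q!\,\mu_b^{\otimes q}(K))^{1/2}}
\sum_{(i_1,\ldots,i_q)\in K}b_{i_1}\cdots b_{i_q}X_{i_1}\cdots X_{i_q},
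$$
where the $X_k$ are i.i.d., centered and of unit variance, $K$ is a symmetric set of $q$-tuples of distinct indices, and $\mu_b(\{k\})=b_k^2$. Let
\begin{equation}\label{param}
\delta:=\frac{\mu_b^{\otimes 2q}(K^\#)}{\mu_b^{\otimes q}(K)^2},
\qquad
\rho:=\sup_{j}\frac{\mu_b^{\otimes q}(K_j^*)}{\mu_b^{\otimes q}(K)}.
\end{equation}
Here $K_j^*$ consists of the tuples containing $j$, and $K^\#$ consists of the disjoint pairs of tuples whose indices can be regrouped into two other tuples of $K$, see Section~\ref{s4} for precise definitions. The theorem states that
\begin{equation}\label{old}
d_W\big(S^{(b)}(K),\mathcal N\big)\le C(q)\,\big(E[X_1^4]\big)^q\big(\delta^{1/2}+\rho^{1/4}\big),
\end{equation}
where $\mathcal N$ is a standard normal random variable. In Theorem~\ref{main} we prove
\begin{equation}\label{new}
d_W\big(S^{(b)}(K),\mathcal N\big)\le 2\cdot 6^q\,\big(E[X_1^4]\big)^{q/2}\sqrt{\delta+q\rho},
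\end{equation}
which implies \eqref{old} with $C(q)=2\sqrt q\,6^q$. The set $K$ may be infinite, and the proof does not require the $X_k$ to have the same law.

\medskip\noindent
In \cite{ps} the sum is first represented as a multiple integral with respect to a point process. A general Malliavin-Stein bound is then expanded by a multiplication formula, itself proved by induction from a Clark-Ocone formula. The resulting contractions are compared with discrete ones, and these are estimated as in \cite{krt}.

\medskip\noindent
Another route is through the quantitative de Jong theorem of D\"obler and Peccati \cite{dp}, which bounds $d_W$ by a constant times $|E[S^{(b)}(K)^4]-3|^{1/2}+\rho^{1/2}$. See \cite{ps2}, \cite{d1} for the Kolmogorov distance and \cite{d2} for infinite sums. These results apply to general degenerate $U$-statistics, and we do not recover them. As a way to \eqref{old}, however, the proof in \cite{dp} requires the Hoeffding decomposition of the square of the sum and a classification of quadruples of index sets by their intersection patterns, after which the fourth cumulant remains to be estimated in terms of $K^\#$.

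\medskip\noindent
Our proof has two steps. Proposition~\ref{stein} bounds both error terms of Stein's method by a single sum over quadruples $(A,B,C,D)$ of index sets. Lemma~\ref{count} estimates this sum by grouping the quadruples according to $(A\cup B)\cap(C\cup D)$. The grouping treats all intersection patterns at once, and this is what removes the need for a multiplication formula.

\medskip\noindent
Several ingredients are borrowed. The Taylor expansion is the usual leave-one-out argument, cf. \cite{cgs} and the Stein couplings of \cite{cr}, and the identity behind it is the linear regression property used in \cite{dp}. Expanding fourth moments over quadruples, and discarding those in which some index occurs only once, goes back to de Jong \cite{dejong}, see also \cite{dp}, \cite{dv}. The sums $g(P,Q)$ in Lemma~\ref{count} are set-indexed versions of contractions, and the link between squares of such sums and $K^\#$ comes from \cite{blei} and \cite{npr}.

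\medskip\noindent
Section~\ref{s2} fixes the notation, Section~\ref{s3} contains the Stein bound, and Section~\ref{s4} completes the proof of \eqref{new}. The appendix Section~\ref{s5}, which is not used in that proof, shows that the general bounds of Propositions~3.1 and 3.3 in \cite{ps} can also be obtained without stochastic integrals.

\section{Multilinear forms in independent random sequences}\label{s2}

\subsubsection*{Multilinear forms}
Let $\N:=\{0,1,2,\ldots\}$, and let $(X_k)_{k\in\N}$ be independent random variables with
\begin{equation}\label{mom}
E[X_k]=0,\qquad E[X_k^2]=1,\qquad E[X_k^4]\le\kappa<\infty,\qquad k\in\N.
\end{equation}
Fix $q\ge1$, a finite family $\K$ of $q$-element subsets of $\N$, and real numbers $(a_A)_{A\in\K}$ with $\sum_A a_A^2=1$. We set
$$
W_A:=a_A\prod_{k\in A}X_k,\qquad W:=\sum_{A\in\K}W_A.
$$
By independence, a product of at most four of the $W_A$ has mean zero as soon as some index occurs in exactly one factor. In particular, the $W_A$ are orthogonal.

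\subsubsection*{Finite difference operator}
Write $E_k$ for integration in the $k$th variable alone, and $\nabla_kF:=F-E_k[F]$. Then $\nabla_kW=\sum_{A\ni k}W_A$, and since every $A\in\K$ has $q$ elements,
\begin{equation}\label{euler}
\frac1q\sum_k\nabla_kW=W,\qquad \frac1q\sum_kE\big[(\nabla_kW)^2\big]=1.
\end{equation}

\subsubsection*{Linked quadruples}
We call $(A,B,C,D)\in\K^4$ \emph{linked} if
\begin{itemize}
\item[$(a)$] no index occurs in exactly one of its four entries, and
\item[$(b)$] the sets $A\cap B$, $C\cap D$ and $(A\cup B)\cap(C\cup D)$ are nonempty.
\end{itemize}
The quantity that controls the normal approximation of $W$ is
$$
\tau:=\sum_{(A,B,C,D)\ \mathrm{linked}}|a_Aa_Ba_Ca_D|.
$$

\section{Stein approximation bound}\label{s3}

For integrable $F$ and $G$, the distance $d_W(F,G)$ is the supremum of $|E[h(F)]-E[h(G)]|$ over $1$-Lipschitz functions $h$. The only outside result needed for Theorem~\ref{main} is Stein's lemma, see Lemma~2.4 of \cite{cgs}: for square-integrable $F$,
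\begin{equation}\label{sl}
d_W(F,\mathcal N)\le\sup_{\phi\in\mathcal T}\big|E[\phi'(F)-F\phi(F)]\big|,
\end{equation}
where $\mathcal T$ is the set of $\phi\in\mathcal C^1(\R)$ such that $|\phi'|\le1$ and $\phi'$ is $2$-Lipschitz.

\begin{prop}\label{stein}
We have $d_W(W,\mathcal N)\le2\sqrt{\kappa^q\tau}$.
\end{prop}

\begin{Proof}
Let $\phi\in\mathcal T$. Since $W-\nabla_kW$ does not depend on $X_k$ and $E_k[\nabla_kW]=0$, the first identity in \eqref{euler} gives
$$
E[W\phi(W)]=\frac1q\sum_kE\big[\nabla_kW\,\big(\phi(W)-\phi(W-\nabla_kW)\big)\big].
$$
By Taylor's formula, $\phi(W)-\phi(W-\nabla_kW)$ differs from $\phi'(W)\nabla_kW$ by at most $(\nabla_kW)^2$. Put
$$
T:=\frac1q\sum_k(\nabla_kW)^2,\qquad R:=\frac1q\sum_kE\big[(\nabla_kW)^4\big].
$$
As $E[T]=1$ by \eqref{euler}, the bound \eqref{sl} and the Cauchy-Schwarz inequality yield
\begin{equation}\label{two}
d_W(W,\mathcal N)\le E[|1-T|]+\frac1q\sum_kE\big[|\nabla_kW|^3\big]\le\sqrt{\Var[T]}+\sqrt R.
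\end{equation}
Substituting $\nabla_kW=\sum_{A\ni k}W_A$, we find
\begin{align*}
\Var[T]&=\sum_{A,B,C,D}\frac{|A\cap B|\,|C\cap D|}{q^2}\,\Cov(W_AW_B,W_CW_D),\\
R&=\sum_{A,B,C,D}\frac{|A\cap B\cap C\cap D|}{q}\,E[W_AW_BW_CW_D].
\end{align*}
Only linked quadruples contribute to these sums. Indeed, if an index occurs in $A$ alone, say, then $E[W_AW_BW_CW_D]=E[W_AW_B]=0$. If $A\cap B$ or $C\cap D$ is empty, both coefficients vanish. If $A\cup B$ and $C\cup D$ are disjoint, then the covariance vanishes by independence, and the coefficient in $R$ is zero.

All coefficients lie in $[0,1]$, and both the covariance and the expectation are bounded in absolute value by
$$
\|W_AW_B\|_2\|W_CW_D\|_2\le\|W_A\|_4\|W_B\|_4\|W_C\|_4\|W_D\|_4\le\kappa^q|a_Aa_Ba_Ca_D|.
$$
Hence $\Var[T]\le\kappa^q\tau$ and $R\le\kappa^q\tau$, and \eqref{two} gives the result.
\end{Proof}

\section{A combinatorial central limit theorem}\label{s4}

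\subsubsection*{Counting linked quadruples}
Let $\K^\#$ be the set of pairs $(A,B)\in\K^2$ such that $A\cap B=\emptyset$ and $A\cup B=C\cup D$ for some $C,D\in\K$ with $C\notin\{A,B\}$.

\begin{lemma}\label{count}
We have
$$
\tau\le36^q\Bigg(\sum_{(A,B)\in\K^\#}a_A^2a_B^2+\sum_{A\cap B\ne\emptyset}a_A^2a_B^2\Bigg).
$$
\end{lemma}

\begin{Proof}
Given finite sets $P,Q$, not both empty, let $\mathcal I(P,Q)$ be the family of sets $I$ disjoint from $P\cup Q$ such that $P\cup I$ and $Q\cup I$ belong to $\K$ and intersect. Put
$$
g(P,Q):=\sum_{I\in\mathcal I(P,Q)}|a_{P\cup I}\,a_{Q\cup I}|.
$$

Consider a linked quadruple, and let $M:=(A\cup B)\cap(C\cup D)$. An index of $A\cup B$ outside $M$ is in neither $C$ nor $D$, so by $(a)$ it is in both $A$ and $B$. Thus $(A,B)=(P\cup I,Q\cup I)$, where
$$
P:=A\cap M,\qquad Q:=B\cap M,\qquad I:=A\setminus M=B\setminus M.
$$
Here $P\cup Q=M$, and $I\in\mathcal I(P,Q)$ by $(b)$. The pair $(C,D)$ has a representation of the same kind, with the same $M$. There are $3^{|M|}$ pairs $(P,Q)$ with union $M$, so the Cauchy-Schwarz inequality gives
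\begin{equation}\label{cs}
\tau\le\sum_{1\le|M|\le2q}\Bigg(\sum_{P\cup Q=M}g(P,Q)\Bigg)^2\le9^q\sum_{P,Q}g(P,Q)^2.
\end{equation}
Next, by $xy\le(x^2+y^2)/2$ and the symmetry between $I$ and $J$,
\begin{equation}\label{swap}
g(P,Q)^2=\sum_{I,J\in\mathcal I(P,Q)}|a_{P\cup I}\,a_{Q\cup J}|\,|a_{P\cup J}\,a_{Q\cup I}|
\le\sum_{I,J\in\mathcal I(P,Q)}a_{P\cup I}^2\,a_{Q\cup J}^2.
\end{equation}

We claim that each pair $(A',B'):=(P\cup I,Q\cup J)$ in the last sum either intersects or belongs to $\K^\#$. Suppose that $A'\cap B'=\emptyset$. Then $P\cap Q=\emptyset$, and since $P\cup I$ meets $Q\cup I$ we have $I\ne\emptyset$. Also $Q\neq\emptyset$, because $|P|=|Q|=q-|I|$ and $P,Q$ are not both empty. Therefore $Q\cup I$ meets both of the disjoint sets $A'$ and $B'$, so it equals neither. As $Q\cup I$ and $P\cup J$ belong to $\K$ and have union $A'\cup B'$, the claim follows.

Finally, a given pair $(A',B')$ arises from at most $4^q$ choices of $(P,Q,I,J)$, since the subsets $P\subset A'$ and $Q\subset B'$ determine $I=A'\setminus P$ and $J=B'\setminus Q$. Inserting \eqref{swap} in \eqref{cs} proves the lemma.
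\end{Proof}

\subsubsection*{Weighted sums over a set of tuples}
Let $K\subset\N^q$ be a set of tuples with distinct entries, possibly infinite, and invariant under permutations of the entries. Let $\K$ now denote the family of underlying sets $\{i_1,\ldots,i_q\}$. We write $K_j^*$ for the set of tuples in $K$ having an entry equal to $j$, and $K^\#$ for the set of pairs of tuples whose underlying sets form a pair in $\K^\#$.

Given real numbers $(b_k)_{k\in\N}$, let $\mu_b$ be the measure on $\N$ with $\mu_b(\{k\})=b_k^2$, and assume that $0<\mu_b^{\otimes q}(K)<\infty$. The series defining $S^{(b)}(K)$ then converges in $L^2$ by orthogonality.

\begin{theorem}\label{main}
Let $(X_k)_{k\in\N}$ be independent and satisfy \eqref{mom}. With $\delta$ and $\rho$ given by \eqref{param}, we have
$$
d_W\big(S^{(b)}(K),\mathcal N\big)\le2\cdot6^q\,\kappa^{q/2}\sqrt{\delta+q\rho}
\le2\sqrt q\,6^q\,\kappa^q\big(\delta^{1/2}+\rho^{1/4}\big).
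$$
\end{theorem}

\begin{Proof}
Take $a_A:=(q!/\mu_b^{\otimes q}(K))^{1/2}\prod_{k\in A}b_k$. Each $A\in\K$ comes from $q!$ tuples, so $S^{(b)}(K)=\sum_AW_A$ and
$$
\sum_Aa_A^2=1,\qquad\sum_{(A,B)\in\K^\#}a_A^2a_B^2=\delta,\qquad
\sum_{A\cap B\ne\emptyset}a_A^2a_B^2\le\sum_Aa_A^2\sum_{j\in A}\sum_{B\ni j}a_B^2\le q\rho.
$$
When $K$ is finite, the first inequality follows from Proposition~\ref{stein} and Lemma~\ref{count}.

In general, let $\K_n$ consist of the members of $\K$ contained in $\{0,\ldots,n\}$, and let $s_n^2:=\sum_{A\in\K_n}a_A^2$, which tends to $1$. Since $\K_n^\#\subset\K^\#$, the sum $s_n^{-1}\sum_{A\in\K_n}W_A$ satisfies the same bound with an extra factor $s_n^{-2}$. This sum converges to $S^{(b)}(K)$ in $L^2$, hence in $d_W$, and we let $n\to\infty$.

The second inequality holds because $\kappa\ge1$ and $\rho\le1$.
\end{Proof}

\noindent
Three conventions matter when comparing this with Theorem~5.4 as printed in \cite{ps}.
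\begin{itemize}
\item There the sum is divided by $(E[X_1^2])^{q/2}$, which makes it invariant under rescaling of the $X_k$. The factor $E[X_1^4]$ must then be read at unit variance, that is, as $\kappa=E[X_1^4]/(E[X_1^2])^2$, since otherwise rescaling would make the bound arbitrarily small.
\item The supremum in $\rho$ must run over all indices, including $j=0$, as the case $q=1$, $K=\{0\}$ shows.
\item In defining $K^\#$ we compare tuples through their underlying sets. Comparing them as ordered tuples can only enlarge $K^\#$, so Theorem~\ref{main} covers that reading too.
\end{itemize}

\subsubsection*{Optimality of the exponents}
Let $\K$ consist of $n$ disjoint sets and take $b_k=1$, so that $\delta=0$ and $\rho=1/n$. Given $\kappa\geq1$, let $X_k$ equal $\pm\sqrt\kappa$ with probability $1/(2\kappa)$ each, and $0$ otherwise. Then $S^{(b)}(K)$ takes its values in $\varepsilon\mathbb Z$, where $\varepsilon:=\kappa^{q/2}\rho^{1/2}$. The test function $h(x)=\mathrm{dist}(x,\varepsilon\mathbb Z)$ gives
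$$
d_W\big(S^{(b)}(K),\mathcal N\big)\ge E[h(\mathcal N)]\sim\varepsilon/4,\qquad n\to\infty,
$$
while Theorem~\ref{main} gives the upper bound $2\sqrt q\,6^q\varepsilon$. Hence neither the power of $\rho$ nor that of the fourth moment can be improved in \eqref{new}.

\section{Appendix - general functionals}\label{s5}

We now derive the two general bounds of \cite{ps} by working with one coordinate at a time, as is done in \cite{dh} and \cite{d2}. In this section $F$ is a centered, square-integrable functional of independent random variables $(U_k)_{k\in\N}$, uniform on $[-1,1]$, and $E_k$, $\nabla_k$ act on $U_k$.

\subsubsection*{Finite difference operator bound}
The Hoeffding decomposition, see e.g. \cite{d2}, is the orthogonal expansion $F=\sum_AF_A$ over finite nonempty sets $A$, in which $\nabla_kF_A=\mathbf 1_{\{k\in A\}}F_A$. Set
$$
L^{-1}F:=-\sum_A\frac{F_A}{|A|},\qquad G_k:=-\nabla_kL^{-1}F.
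$$
For $2k\le t<2k+2$, the quantity $\nabla_tF$ of \cite{ps} is our $\nabla_kF$ evaluated at $U_k=t-2k-1$, so that integration over this interval against $dt/2$ amounts to applying $E_k$. Proposition~3.3 of \cite{ps} thus takes the following form. The Taylor expansion in the proof is the one used there.

\begin{prop}
If $\sum_k\|\nabla_kF\|_2^2<\infty$, then
$$
d_W(F,\mathcal N)\le E\Big[\Big|1-\sum_kE_k[G_k\nabla_kF]\Big|\Big]
+\sum_kE\Big[|G_k|\big((\nabla_kF)^2+E_k[(\nabla_kF)^2]\big)\Big].
$$
\end{prop}

\begin{Proof}
By orthogonality, $\sum_kG_k=F$ in $L^2$ and $\sum_k\|G_k\|_2^2\le\|F\|_2^2$, so the first series in the statement converges in $L^1$. Fix $k$ and $\phi\in\mathcal T$, and let $F'$ be obtained from $F$ by replacing $U_k$ with an independent copy. Given $(U_j)_{j\ne k}$, the variable $F'$ has the same law as $F$ and is independent of $(F,G_k)$, while $G_k$ is centered. Therefore
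$$
E[G_k\phi(F')]=0,\qquad E[G_k(F-F')\phi'(F')]=E\big[E_k[G_k\nabla_kF]\,\phi'(F)\big].
$$
By Taylor's formula at $F'$, the last expectation differs from $E[G_k\phi(F)]$ by at most
$$
E\big[|G_k|(F-F')^2\big]=E\Big[|G_k|\big((\nabla_kF)^2+E_k[(\nabla_kF)^2]\big)\Big].
$$
It remains to sum over $k$ and apply \eqref{sl}.
\end{Proof}

\subsubsection*{Derivation operator bounds}
For $F=f(U_0,\ldots,U_n)$ with $f\in\mathcal C^1([-1,1]^{n+1})$, the gradient of \cite{ps} is
$$
D_tF=\big(\mathrm{sgn}(U_k-s)-U_k\big)\,\partial_kf(U_0,\ldots,U_n),\qquad t=2k+1+s,\quad |s|<1,
$$
and $\Dom(D)$ is the domain of its closure in $L^2$. Set
$$
T_F:=\frac12\sum_k\int_{2k}^{2k+2}D_tF\;E[D_tF\mid U_0,\ldots,U_{k-1}]\,dt,
\qquad\varphi_F(F):=E[T_F\mid F].
$$
For $\nu>0$, let $\Gamma_\nu+\nu$ have the chi-square law with $\nu$ degrees of freedom. Let $d_{\mathcal H}$ be the distance defined by the test functions $h\in\mathcal C^2(\R)$ with $|h|,|h'|,|h''|\le1$. The next statement is Proposition~3.1 of \cite{ps}, whose $L^2$ versions follow by the triangle and Jensen inequalities.

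\begin{prop}
If $F\in\Dom(D)$, then $E[\varphi_F(F)]=E[F^2]$ and
$$
d_W(F,\mathcal N)\le E[|1-\varphi_F(F)|],\qquad d_{TV}(F,\mathcal N)\le2E[|1-\varphi_F(F)|].
$$
If also $F>-\nu$ a.s., then $d_{\mathcal H}(F,\Gamma_\nu)\le E[|2(F+\nu)-\varphi_F(F)|]$.
\end{prop}

\begin{Proof}
First let $F=f(U_0,\ldots,U_n)$ as above. Then $F=\sum_kg_k(U_k)$, where
$$
g_k(s):=E[F\mid U_0,\ldots,U_{k-1},U_k=s]-E[F\mid U_0,\ldots,U_{k-1}]
$$
has integral zero over $[-1,1]$. For $t=2k+1+s$, integration by parts gives
$$
E[D_tF\mid U_0,\ldots,U_{k-1}]=\frac12\int_{-1}^1\big(\mathrm{sgn}(u-s)-u\big)g_k'(u)\,du=-g_k(s).
$$
Hence $T_F=\sum_kh_k(U_k)\,\partial_kf$, where $h_k(u):=\int_u^1g_k(s)\,ds$ vanishes at $u=\pm1$. If $\phi\in\mathcal C^1(\R)$ has a bounded derivative, a second integration by parts shows that $E_k[g_k(U_k)\phi(F)]=E_k[h_k(U_k)\,\partial_kf\,\phi'(F)]$. Summing over $k$, we obtain
\begin{equation}\label{ker}
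E[F\phi(F)]=E[T_F\,\phi'(F)]=E[\varphi_F(F)\phi'(F)].
\end{equation}
This extends to all centered $F\in\Dom(D)$, since $F\mapsto T_F$ is continuous from the graph norm to $L^1$. The choice $\phi(x)=x$ gives $E[\varphi_F(F)]=E[F^2]$, and \eqref{sl} gives the bound on $d_W$.

The total variation distance may be computed over continuous $h:\R\to[0,1]$. For such $h$, the equation $\phi'(x)-x\phi(x)=h(x)-E[h(\mathcal N)]$ has a $\mathcal C^1$ solution with $|\phi'|\le2$, by Lemma~2.4 of \cite{cgs}, and we apply \eqref{ker} to it.

For a test function $h$ of $d_{\mathcal H}$, the equation $2(x+\nu)\phi'(x)-x\phi(x)=h(x)-E[h(\Gamma_\nu)]$ has a $\mathcal C^1$ solution on $(-\nu,\infty)$ with $|\phi'|\le1$, by Lemma~1.3-$(ii)$ of \cite{np}. When $F>-\nu$ a.s., \eqref{ker} holds for this solution: continue it affinely to the left of $-\nu+\eta$, and let $\eta\downarrow0$ by dominated convergence. This gives the last bound.
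\end{Proof}

\end{document}
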